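\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[Overcomplete Chow decompositions]{Overcomplete Chow decompositions in linear time, up to the flattening barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a linear-time algorithm that decomposes generic symmetric $3$-tensors in $n$ variables of Chow rank up to $(4/7-\eps)n$, for every fixed $\eps>0$. The previous bound was $n/3$. The algorithm reduces a Koszul flattening of constantly many slices to a single eigenvalue problem. We prove that $4/7$ is the optimal constant for linear flattenings: no such flattening, of any size, certifies Chow rank beyond $(4/7+o(1))n$. We also improve the rank bound and the runtime in every higher odd order, and we give an algorithm for even orders.
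\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

Let $V=\C^n$ and let $T\in S^3V$ be a symmetric tensor, or equivalently a cubic form. A \emph{Chow decomposition} of $T$ is an expression
\begin{equation}\label{eq:chow}
T=\sum_{i=1}^r t_i,\qquad t_i=a_{i1}a_{i2}a_{i3},\qquad a_{ij}\in V,
\end{equation}
and the least possible $r$ is the \emph{Chow rank}. The \emph{border Chow rank} is the least $r$ for which $T$ is a limit of such sums. A decomposition is \emph{unique} if every decomposition with at most $r$ terms consists of the same terms $t_i$.

Blomenhofer and Lovitz \cite{BL25} showed that the terms can be found in time $\cO(n^3)$, which is linear in the size of $T$, when the $3r$ factors form a basis of $V$. In that case the singular contractions of $T$ form a union of hyperplanes, one for each factor, and a matrix pencil locates them. We are concerned with the \emph{overcomplete} case $r>n/3$. Here the spaces $U_i=\langle a_{i1},a_{i2},a_{i3}\rangle$ cannot be in direct sum, and this description of the singular contractions breaks down.

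One can try to restore a direct sum by passing to a larger matrix. A \emph{linear flattening} is a linear map $M$ from $S^3V$ to a space of matrices. If $\rk M(abc)\le\mu$ for all $a,b,c\in V$, then the border Chow rank of $T$ is at least
\begin{equation}\label{eq:bound}
\rk M(T)/\mu .
\end{equation}
We determine asymptotically how large \eqref{eq:bound} can be, and we show that generic tensors can be decomposed in linear time up to that threshold.

\subsubsection{Organization and overview of results}
Throughout, \emph{generic} means outside a proper Zariski closed set. In Section~\ref{sec:cubic} we prove our main theorem.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $n_0=2^{\cO(1/\eps)}$ with the following property. Let $n\ge n_0$, and let $T$ be as in \eqref{eq:chow}, with generic factors and
\[
r\le\Big(\frac47-\eps\Big)n .
\]
Then $T$ has Chow rank and border Chow rank $r$, the decomposition is unique, and it can be computed from $T$ in time $2^{\cO(1/\eps)}n^3$.
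\end{theorem}

The genericity condition is explicit. It holds for almost all real factors, so the theorem also applies over $\R$. The precise version, Theorem~\ref{thm:algorithm}, contains the main theorem of \cite{BL25} for every $n$; see Remark~\ref{rem:undercomplete}.

Section~\ref{sec:higher} treats higher orders.

\begin{theorem}\label{thm:higher}
Fix $d$ and $\eps>0$, let $n$ be sufficiently large, and put $R=\binom{n+d-1}{d}/\binom{2d}{d}$. A sum of $r$ generic products of $k$ linear forms has a unique Chow decomposition, which can be computed
\begin{enumerate}[(a)]
\item in time $\cO(n^{3d})$, if $k=2d+1\ge3$ and $r\le(1-\eps)R/(1-2^{-k})$;
\item in time $\cO(n^{6d})$, if $k=2d\ge4$ and $r\le(1-\eps)\frac{d}{d+1}R$.
\end{enumerate}
\end{theorem}

For odd order, \cite{BL25} reaches rank about $\frac{d+1}{2d+1}R$ in time $\cO(n^{3d+1})$. Even order was left open there.

In Section~\ref{sec:barrier} we show that no other flattening improves the constant in Theorem~\ref{thm:main}.

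\begin{theorem}\label{thm:barrier}
For every $\eps>0$ there is a constant $C$ such that, for every $n$ and every linear flattening $M$ with $\rk M(abc)\le\mu$ for all $a,b,c\in V$,
\[
\rk M(T)\le\Big(\Big(\frac47+\eps\Big)n+C\Big)\mu\qquad\text{for all }T\in S^3V .
\]
\end{theorem}

The border rank statement in Theorem~\ref{thm:main} is proved by means of \eqref{eq:bound}. Hence the supremum of \eqref{eq:bound} over all $M$ and $T$ is $(4/7+o(1))n$. We stress that Theorem~\ref{thm:barrier} is not a lower bound against arbitrary algorithms. Generic Chow decompositions of cubics stay unique up to rank of order $n^2$ \cite{TV22}, and we do not know whether any polynomial-time algorithm reaches $(4/7+\eps)n$.

\subsubsection{Model of computation}
We use the model of \cite{BL25}. Arithmetic operations in $\C$ have unit cost, generic vectors may be sampled, and a diagonalizable $k\times k$ matrix can be diagonalized at cost $\cO(k^3)$. We make no claims about numerical stability.

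\subsubsection{Related work}
To our knowledge, the bound $n/3$ of \cite{BL25} was the best known for polynomial-time Chow decomposition of generic cubics. It improved on work of Kayal and Saha \cite{KS19}. For alternating tensors, \cite{BL26} reaches skew rank about $n/2$, in time exponential in the excess over $n/3$.

Koszul flattenings are due to Landsberg and Ottaviani \cite{LO13}. Oeding and Ottaviani \cite{OO13} used them for Waring decomposition, and Guan \cite{Guan} computed their ranks on products of linear forms. The closest algorithmic work is by Kothari, Moitra and Wein \cite{KMW}. Improving on Koiran \cite{Koiran}, they decompose generic $n\times n\times n$ tensors of ordinary rank $(2-\eps)n$ in polynomial time. From them we take the idea of reading off the terms from the image of a Koszul flattening of constantly many slices. Their theorem does not apply to \eqref{eq:chow}, since $abc$ is a sum of four cubes of dependent vectors in infinitely many ways. Even formally, it would give only $r<n/2$.

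Our extraction of the terms is different from that of \cite{KMW}. It is related in spirit to the passage from lower bounds to learning in \cite{KS19,GKS20}, and to the normal form method of \cite{TeV22}. As in \cite{BL25}, generic direct sums come from a lemma of Blomenhofer and Casarotti \cite{BC23}.

Barriers of order $n$ for linear flattenings are known from \cite{EGOW} and from cactus rank \cite{BR13,Bucz}. Lovitz \cite{Lov26} recently found the sharp barrier $2n-\cO(1)$ for ordinary tensor rank, using operator scaling and a moment estimate. Our proof starts from the power series factorization of \cite{EGOW}, and most of the work goes into reaching the exact constant.

\subsubsection{Applications}
The Chow rank of a cubic is the least top fan-in of a homogeneous depth-three circuit computing it. Theorem~\ref{thm:main} reconstructs generic circuits of top fan-in $(4/7-\eps)n$, together with a certificate of minimality. Theorem~\ref{thm:barrier} shows that \eqref{eq:bound} cannot give asymptotically better lower bounds in this model, for any cubic.

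\section{Overcomplete Chow decompositions for third order tensors}\label{sec:cubic}

Fix an integer $p\ge3$, put $A=\C^{2p}$, and let $\pi=(\pi_1,\dots,\pi_{2p})\colon V\to A$ be a linear map. We identify symmetric tensors with polynomials, so that contraction with a covector $\xi$ is the derivative $\partial_\xi$, up to a constant. We write $\partial_l$ for the derivative with respect to the standard basis vector $e_l$ of $A$.

For $t\in S^3V$, let $t_f\in V\otimes V$ be its contraction with $f\in V^*$, and put
\[
\bar t=(\pi\otimes\pi\otimes\id)t\in S^2A\otimes V,\qquad
Z(t)=\{(\pi\otimes\id)t_f: f\in V^*\}\subseteq A\otimes V .
\]
All derivatives $\partial_\xi\bar t$ with $\xi\in A^*$ lie in $Z(t)$. For any vector space $B$ and any subspace $Z\subseteq A\otimes B$, write
\[
Z^j=\Lambda^{j-1}A\wedge Z\subseteq\Lambda^jA\otimes B .
\]
The \emph{Koszul flattening}
\[
K_j(t)\colon\Lambda^{j-1}A\otimes V^*\to\Lambda^jA\otimes V,\qquad
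\omega\otimes f\mapsto\omega\wedge(\pi\otimes\id)t_f ,
\]
is linear in $t$ and has image $Z(t)^j$. The wedge product identifies the dual of $\Lambda^jA$ with $\Lambda^{2p-j}A$. Since $t$ is symmetric, this makes $K_{p+1}(t)$ the transpose of $K_p(t)$, up to sign.

Given \eqref{eq:chow}, put $A_i=\pi(U_i)$ and $Z_i=Z(t_i)$. We call the decomposition \emph{admissible} for $\pi$ if the following two conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item Each $U_i$ has dimension $3$, and $\pi_1,\pi_2,\pi_3$ restrict to a basis of $U_i^*$. Writing $\pi_4=\sum_{l=1}^3\lambda_{il}\pi_l$ on $U_i$, the numbers $\lambda_{11},\dots,\lambda_{r1}$ are distinct.
\item The spaces $Z_1^{p+1},\dots,Z_r^{p+1}$ are in direct sum.
\end{enumerate}
By (A1), the $A_i$ are distinct subspaces of dimension $3$. We first show that generic decompositions are admissible, and then that admissible decompositions can be computed.

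\begin{prop}\label{prop:oneterm}
Let $t=abc$, where $\pi a,\pi b,\pi c$ are linearly independent. Then $K_p(t)$ and $K_{p+1}(t)$ have rank
\[
m_p=3\binom{2p-3}{p}+8\binom{2p-3}{p-1}+3\binom{2p-3}{p-2}.
\]
For all other products $t=abc$, the rank is at most $m_p$.
\end{prop}
\begin{proof}
Identify $U=\langle a,b,c\rangle$ with $\pi(U)$ and write $A=U\oplus A'$. Then
\begin{equation}\label{eq:split}
Z(t)^{p+1}=\bigoplus_s\Lambda^{p+1-s}A'\otimes\big(\Lambda^{s-1}U\wedge Z(t)\big).
\end{equation}
The space $Z(t)$ has a basis consisting of $a\otimes b+b\otimes a$ and its two analogues. The space $U\wedge Z(t)$ is spanned by the six tensors of the shape $(a\wedge b)\otimes a$, together with the pairwise differences of $(a\wedge b)\otimes c$, $(b\wedge c)\otimes a$ and $(c\wedge a)\otimes b$. So it has dimension $8$. Finally, $\Lambda^2U\wedge Z(t)=\Lambda^3U\otimes U$ has dimension $3$. This gives the formula, and the last statement follows by semicontinuity.
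\end{proof}

Simplifying gives $m_p=\frac{14p-6}{p}\binom{2p-3}{p-1}$ and $\binom{2p}{p+1}=\frac{4(2p-1)}{p+1}\binom{2p-3}{p-1}$. Therefore
\begin{equation}\label{eq:cp}
c_p:=\frac{1}{m_p}\binom{2p}{p+1}=\frac{2p(2p-1)}{(p+1)(7p-3)}\ \ge\ \frac47-\frac1p .
\end{equation}
For example, $c_3=5/12$ and $c_8>1/2$.

The next lemma is a form of \cite[Theorem 3.4]{BC23}. We include its short proof.

\begin{lemma}\label{lem:direct}
Let $E$ be an irreducible representation of a connected algebraic group $G$, and let $I\subseteq E$ be a subspace of dimension $m\ge1$. If $r\le(\dim E)/m-m$, then $g_1I,\dots,g_rI$ are in direct sum for generic $g_1,\dots,g_r\in G$.
\end{lemma}
\begin{proof}
For $g\in G^j$ put $\Sigma(g)=g_1I+\dots+g_jI$. Let $s_j$ be the generic dimension of $I\cap\Sigma(g)$. This sequence is nondecreasing and bounded by $m$.

Suppose that $0<s_j=s_{j+1}$. Take a generic sequence of $2j$ group elements and slide a window $g$ of length $j$ along it. Two consecutive windows give the same space $I\cap\Sigma(g)$, namely the one given by their union. Comparing the first and the last window, we find a fixed subspace $J\ne0$ with $J\subseteq\Sigma(g)$ for all $g$ in a dense open set $O\subseteq G^j$. Fix $g\in O$. For generic $h\in G$ we have $h^{-1}g\in O$, and so $hJ\subseteq\Sigma(g)$. This then holds for all $h$, and irreducibility gives $\Sigma(g)=E$. Thus $jm\ge\dim E$.

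If $r$ generic translates were not in direct sum, we would have $s_{r-1}\ge1$. Since $(r+m-2)m<\dim E$, it would follow that $s_{r-1}<s_r<\dots<s_{r+m-1}$. This contradicts $s_{r+m-1}\le m$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $\pi$ be the projection onto the first $2p$ coordinates. If $1\le r\le c_p(n-2p)-m_p$, then a decomposition with generic factors is admissible.
\end{prop}
\begin{proof}
Condition (A1) holds because the vectors $\pi a_{ij}$ are generic. For (A2), write $V=A\oplus W$; the hypothesis implies $\dim W\ge3$. Consider the triples $(a,b,c)$ whose projections to $A$ and to $W$ are both linearly independent. They form a dense orbit of $G=\GL(A)\times\GL(W)$ in $V^3$. For such a triple, $Z(abc)^{p+1}$ projects injectively to the irreducible $G$-module $\Lambda^{p+1}A\otimes W$, and its image depends equivariantly on the triple. By Lemma~\ref{lem:direct} and \eqref{eq:cp}, $r$ generic such images are in direct sum. Hence so are the spaces $Z_i^{p+1}$.
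\end{proof}

\begin{remark}\label{rem:undercomplete}
If the $3r$ factors are linearly independent, then (A2) holds for every $\pi$, because $Z_i^{p+1}\subseteq\Lambda^{p+1}A\otimes U_i$. Also, (A1) holds for generic $\pi$. So the setting of the main theorem of \cite{BL25} is covered with $p=3$, for all $n$.
\end{remark}

For the rest of the section, assume that \eqref{eq:chow} is admissible, and put $Z=\sum_iZ_i$. The contractions of $T$ only give the subspace $Z(T)\subseteq Z$, of dimension at most $n$. The key point is that $Z(T)$ and $Z$ generate the same space in degree $p$, and that this space determines $Z$.

\begin{prop}\label{prop:saturate}
For $1\le j\le p+1$, the spaces $Z_1^j,\dots,Z_r^j$ are in direct sum. Moreover, $K_p(T)$ has rank $rm_p$ and image $Z^p$, and
\begin{equation}\label{eq:saturate}
Z=\{z\in A\otimes V:\ \Lambda^{p-1}A\wedge z\subseteq\im K_p(T)\}.
\end{equation}
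\end{prop}
\begin{proof}
Let $\sum_iz_i=0$ with $z_i\in Z_i^j$. By (A2), we have $\omega\wedge z_i=0$ for all $\omega\in\Lambda^{p+1-j}A$. As $p+1\le\dim A$, this forces $z_i=0$.

In particular, the matrices $K_p(t_i)$ have their column spaces $Z_i^p$ in direct sum, and also their row spaces $Z_i^{p+1}$. So their sum $K_p(T)$ has rank $rm_p$ and image $\bigoplus_iZ_i^p=Z^p$.

By descending induction, \eqref{eq:saturate} follows from the following statement: if $1\le j\le p-1$ and $z\in\Lambda^jA\otimes V$ satisfies $A\wedge z\subseteq Z^{j+1}$, then $z\in Z^j$.

To prove it, write $e\wedge z=\sum_i\varphi_i(e)$ with linear maps $\varphi_i\colon A\to Z_i^{j+1}$. Wedge with $e$ once more. Since the spaces $Z_i^{j+2}$ are in direct sum, we get $e\wedge\varphi_i(e)=0$ for all $e$ and $i$. The Koszul complex
\[
\Lambda^jA\to A^*\otimes\Lambda^{j+1}A\to S^2A^*\otimes\Lambda^{j+2}A
\]
is exact in the middle. Hence $\varphi_i(e)=e\wedge z_i$ for some $z_i\in\Lambda^jA\otimes V$. The element $z-\sum_iz_i$ is annihilated by $A$, so it is zero.

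It remains to see that $z_i\in Z_i^j$. Write $A=A_i\oplus A'$. Since $\dim A_i\le p$, we have $\dim A'\ge p$. Since $Z_i\subseteq A_i\otimes V$, we have
\[
(\Lambda A\otimes V)/(\Lambda A\wedge Z_i)=\Lambda A'\otimes\big((\Lambda A_i\otimes V)/(\Lambda A_i\wedge Z_i)\big).
\]
This is a free $\Lambda A'$-module generated in nonnegative degrees. A nonzero homogeneous element annihilated by $A'$ therefore has degree at least $\dim A'\ge p$. The class of $z_i$ is annihilated by $A'$ and has degree $j<p$, so it vanishes.
\end{proof}

Next we integrate $Z$. The \emph{prolongation} of a subspace $N\subseteq S^sA\otimes B$, where $s\ge1$, is
\[
N^{(1)}=\{y\in S^{s+1}A\otimes B:\ \partial_\xi y\in N\text{ for all }\xi\in A^*\},
\]
and $N^{(j)}$ denotes the $j$-fold prolongation. Define
\[
\delta\colon A\otimes S^sA\otimes B\to\Lambda^2A\otimes S^{s-1}A\otimes B,\qquad
e\otimes y\mapsto\sum_l(e\wedge e_l)\otimes\partial_ly .
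\]
Up to sign, this is the exterior derivative of polynomial $1$-forms with values in $B$.

\begin{lemma}\label{lem:prolong}
Let $N_1,\dots,N_r\subseteq S^sA\otimes B$ be in direct sum, and suppose that the spaces $\delta(A\otimes N_i)$ are also in direct sum. Then $(\bigoplus_iN_i)^{(j)}=\bigoplus_iN_i^{(j)}$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Differentiating a linear relation shows that the $N_i^{(1)}$ are in direct sum. Let $y\in(\bigoplus_iN_i)^{(1)}$, and write its differential as $\sum_le_l\otimes\partial_ly=\sum_i\eta_i$ with $\eta_i\in A\otimes N_i$. Then $\sum_i\delta\eta_i=0$, so each $\eta_i$ is closed. Hence $\eta_i$ is the differential of some $y_i\in N_i^{(1)}$, and $y=\sum_iy_i$. This settles $j=1$. The spaces $N_i^{(1)}$ inherit the hypotheses, because $\delta(A\otimes N_i^{(1)})\subseteq\Lambda^2A\otimes N_i$, so we may iterate.
\end{proof}

\begin{prop}\label{prop:pencil}
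The space $Y=Z^{(1)}$ has the basis $\bar t_1,\dots,\bar t_r$. For each $y\in Y$ there are unique $y_1,y_2,y_3\in Y$ with
\begin{equation}\label{eq:pencil}
\partial_4y=\partial_1y_1+\partial_2y_2+\partial_3y_3 .
\end{equation}
The linear map $X\colon y\mapsto y_1$ satisfies $X\bar t_i=\lambda_{i1}\bar t_i$.
\end{prop}
\begin{proof}
We have $\delta(A\otimes Z_i)=Z_i^2$, so Proposition~\ref{prop:saturate} and Lemma~\ref{lem:prolong} give $Y=\bigoplus_iZ_i^{(1)}$. Clearly $\bar t_i\in Z_i^{(1)}$. Conversely, any $y\in Z_i^{(1)}$ lies in $S^2A_i\otimes U_i$. Identify $A_i$ with $U_i$. Then $y$ is symmetric in its first two indices and in its last two indices, so it is a cubic form in $a_{i1},a_{i2},a_{i3}$. Its derivatives involve only square-free monomials, and hence so does $y$. Thus $y$ is a multiple of $\bar t_i$.

By (A1), the tensors $\partial_1\bar t_i,\partial_2\bar t_i,\partial_3\bar t_i\in Z_i$ are linearly independent, and $\partial_4\bar t_i=\sum_l\lambda_{il}\partial_l\bar t_i$. Since the $Z_i$ are in direct sum, the remaining statements follow.
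\end{proof}

We can now assemble the algorithm. It does not need to know $r$.

\begin{theorem}\label{thm:algorithm}
Suppose that \eqref{eq:chow} is admissible for $\pi$. Then $T$ has border Chow rank $r$, the decomposition is unique, and the following algorithm computes it.
\begin{enumerate}
\item Compute linear equations for $\im K_p(T)$.
\item Compute $Z$ from \eqref{eq:saturate}.
\item Compute $Y=Z^{(1)}$.
\item Compute $X$ from \eqref{eq:pencil} and diagonalize it.
\item Write $\bar T\in Y$ as a sum of eigenvectors of $X$ for distinct eigenvalues. The summands are the $\bar t_i$.
\item Compute $U_i$ as the image of $\bar t_i\colon S^2A^*\to V$. Obtain $t_i\in S^3U_i$ by applying $(\pi|_{U_i})^{-1}$ to the first two indices of $\bar t_i$.
\item Find the zeros of $t_i$ on a generic affine line in $U_i^*$. The gradients of $t_i$ at these zeros are the factors $a_{ij}$, up to scale. Rescale one of them so that their product is $t_i$.
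\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Correctness:} Steps (1)--(6) are justified by Propositions~\ref{prop:saturate} and~\ref{prop:pencil}, since the eigenvalues $\lambda_{i1}$ are distinct. In Step (7), exactly one factor vanishes at each zero, so the gradient there is a nonzero multiple of that factor.

\textbf{Rank and uniqueness:} We have $\rk K_p(T)=rm_p$, so \eqref{eq:bound} and Proposition~\ref{prop:oneterm} show that the border Chow rank is $r$.

Let $T=\sum_{j=1}^rt_j'$ be another Chow decomposition, and let $U_j'$ be the span of the factors of $t_j'$. The space $\sum_j\im K_p(t_j')$ contains $\im K_p(T)$ and has dimension at most $rm_p$, so the two are equal. By \eqref{eq:saturate} we get $Z(t_j')\subseteq Z$, and hence $\bar t_j'\in Y$.

Fix $j$ and write $\bar t_j'=\sum_i\beta_i\bar t_i$. If $\xi\in A^*$ vanishes on $\pi(U_j')$, then $\sum_i\beta_i\partial_\xi\bar t_i=0$, and each summand vanishes because the $Z_i$ are in direct sum. So $\beta_i\ne0$ implies $A_i\subseteq\pi(U_j')$, which is an equality for dimension reasons. As the $A_i$ are distinct, $\bar t_j'$ is a multiple of a single $\bar t_i$.

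Now $\sum_j\bar t_j'=\sum_i\bar t_i$ gives $\bar t_i'=\bar t_i$ after reordering. Looking at the last index, we get $U_i\subseteq U_i'$, and so $U_i=U_i'$. Since $\pi$ is injective on this space, $t_i'=t_i$.
\end{proof}

\subsection{Runtime}
The algorithm only uses the $2p$ contractions $T_{\pi_l}$, which can be computed in time $\cO(pn^3)$. The matrix $K_p(T)$ has at most $4^pn$ rows and columns, so Step (1) takes time $\cO(64^pn^3)$. Step (2) is a linear system with at most $16^pn$ equations in $2pn$ unknowns. Since $3r=\dim Z\le2pn$, Steps (3)--(5) consist of linear algebra on matrices of size $\cO(p^2n)$ and one diagonalization of size $r$. Steps (6) and (7) take time $\cO(p^2n)$ for each term; the zeros in Step (7) are the eigenvalues of a $3\times3$ companion matrix. The total is $\cO(64^pn^3)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<4/7$. Take $p=\lceil2/\eps\rceil$. By \eqref{eq:cp}, we have $c_p(n-2p)-m_p\ge(4/7-\eps)n$ as soon as $n\ge2(2p+m_p)/\eps$, and $m_p=\cO(4^p)$. Apply Proposition~\ref{prop:generic} and Theorem~\ref{thm:algorithm}.
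\end{proof}

\section{Overcomplete Chow decompositions for higher order tensors}\label{sec:higher}

Let $T=\sum_{i=1}^rt_i$, where $t_i=a_{i1}\cdots a_{ik}$ has generic factors spanning a space $U_i$. In this section, (A1) refers to the basis $\pi_1,\dots,\pi_k$ of $U_i^*$ and the expansion of $\pi_{k+1}$. Accordingly, \eqref{eq:pencil} becomes $\partial_{k+1}y=\sum_{l=1}^k\partial_ly_l$. We will use the following observation.
\begin{enumerate}[label=($*$)]
\item If $d\le k-2$, and all derivatives of order $d$ of a form $y\in S^kU_i$ involve only square-free monomials in the $a_{ij}$, then $y$ is a multiple of $t_i$.
\end{enumerate}
Indeed, a monomial divisible by a square can be differentiated $d$ times without touching that square, and no other monomial can cancel the result.

\subsection{Odd order}
Let $k=2d+1$, fix $p\ge k$, and put $B=S^dV$. Regard $t\in S^kV$ as an element of $V\otimes B\otimes B$. Contracting with $f\in B^*$ defines $Z(t)\subseteq A\otimes B$ and $K_j(t)\colon\Lambda^{j-1}A\otimes B^*\to\Lambda^jA\otimes B$ by the same formulas as before. Again $K_{p+1}(t)$ is the transpose of $K_p(t)$ up to sign. Put $\bar t=(\pi^{\otimes(d+1)}\otimes\id_B)t\in S^{d+1}A\otimes B$, so that $\bar t\in Z(t)^{(d)}$.

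\begin{lemma}\label{lem:oddrank}
Let $t=a_1\cdots a_k$, where $\pi a_1,\dots,\pi a_k$ are linearly independent. Then $m=\rk K_{p+1}(t)$ depends only on $p$ and $d$, and
\[
\lim_{p\to\infty}m\Big/\binom{2p}{p+1}=(1-2^{-k})\binom{2d}{d}.
\]
\end{lemma}
\begin{proof}
Identify $U=\langle a_1,\dots,a_k\rangle$ with $\pi(U)$. Formula \eqref{eq:split} still holds, and $\binom{2p-k}{p+1-s}/\binom{2p}{p+1}\to2^{-k}$ for each $s$. So we must show that $\Lambda U\wedge Z(t)$ has dimension $(2^k-1)\binom{2d}{d}$.

For $I,J\subseteq[k]$, let $a_I$ be the symmetric monomial and $a^{\wedge J}$ the exterior monomial. The space in question is the image of the linear map
\[
a^{\wedge J}\otimes a_I\mapsto\sum_{j\in I\setminus J}(a^{\wedge J}\wedge a_j)\otimes a_{I\setminus\{j\}},\qquad |I|=d+1 .
\]
This map preserves $I\cap J$ and the symmetric difference $\Delta$ of $I$ and $J$, so it splits into blocks. The blocks with $\Delta=\emptyset$ are zero. Up to signs, any other block is the wedge product with $\sum_{j\in\Delta}a_j$ on an exterior power of $\langle a_j:j\in\Delta\rangle$, with basis vectors $a^{\wedge(J\setminus I)}$. Its rank is the number of these basis vectors that do not involve $a_{\min\Delta}$. Hence the total rank is the number of pairs $(I,\Delta)$ with $|I|=d+1$, $\Delta\ne\emptyset$ and $\min\Delta\in I$. This number is $(2^k-1)\binom{2d}{d}$.
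\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(a)]
Let $\pi$ be the coordinate projection and write $V=A\oplus W$. The proof of Proposition~\ref{prop:generic}, applied to the irreducible module $\Lambda^{p+1}A\otimes S^dW$, gives (A1) and (A2) whenever
\[
r\le\frac1m\binom{2p}{p+1}\binom{n-2p+d-1}{d}-m .
\]
By Lemma~\ref{lem:oddrank}, this covers the stated range if $p=p(d,\eps)$ and then $n$ are large enough.

The proof of Proposition~\ref{prop:saturate} uses only (A2), the description of the transpose, and the inclusions $Z_i\subseteq A_i\otimes B$ with $\dim A_i\le p$. So $\rk K_p(T)=rm$, and \eqref{eq:saturate} holds with $B$ in place of $V$. By Lemma~\ref{lem:prolong}, the space $Y=Z^{(d)}$ equals $\bigoplus_iZ_i^{(d)}$. After identifying $A_i$ with $U_i$, an element of $Z_i^{(d)}$ is a tensor in $U_i^{\otimes k}$ that is symmetric in its first $d+1$ indices and in its last $d+1$ indices. It is therefore symmetric, and $(*)$ gives $Z_i^{(d)}=\langle\bar t_i\rangle$.

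The tensors $\partial_1\bar t_i,\dots,\partial_k\bar t_i$ are linearly independent. They lie in $Z_i^{(d-1)}$, and these spaces are in direct sum (with $Z_i^{(0)}=Z_i$). Together with the above, this is all that is used in the construction of $X$ and in the proof of Theorem~\ref{thm:algorithm}. In Step (6), $U_i$ is read off from the last index of $\bar t_i$, and $(\pi|_{U_i})^{-1}$ is applied to the first $d+1$ indices. Steps (1)--(5) involve matrices of size $\cO(n^d)$, and Steps (6) and (7) cost $\cO(n^d)$ per term. So the runtime is $\cO(n^{3d})$.
\end{proof}

\subsection{Even order}
For $k=2d$, the ordinary catalecticant takes the place of the Koszul flattening.

\begin{proof}[Proof of Theorem~\ref{thm:higher}(b)]
Take $A=V$, $\pi=\id$ and $B=\C$, so that $\bar t=t$. Put $m=\binom{2d}{d}$ and $D=\dim S^dV$. The catalecticant $S^dV^*\to S^dV$ of a product of $2d$ linear forms is symmetric and has rank at most $m$. For $t_i$ it has rank $m$, and its image $N_i$ is spanned by the square-free monomials of degree $d$ in the $a_{ij}$.

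By Pieri's rule, $\delta(V\otimes S^dV)\cong(V\otimes S^dV)/S^{d+1}V$ is an irreducible $\GL(V)$-module, of dimension $\frac{d}{d+1}(n-1)D$. Its subspaces $\delta(V\otimes N_i)$ are generic translates of one subspace of dimension at most $nm$. By Lemma~\ref{lem:direct}, they are in direct sum if
\[
r\le\frac{d}{d+1}\cdot\frac{n-1}{n}\cdot\frac Dm-nm .
\]
Since $d\ge2$, this covers the stated range for large $n$. It also implies $r\le D/m-m$, so the $N_i$ are in direct sum by the same lemma.

The catalecticant of $T$ therefore has rank $rm$ and image $N=\bigoplus_iN_i$. By Lemma~\ref{lem:prolong} and $(*)$, the space $Y=N^{(d)}$ has the basis $t_1,\dots,t_r$. The first derivatives of $t_i$ lie in $N_i^{(d-1)}$, and these spaces are in direct sum. So Steps (4)--(7) recover the terms.

For any other decomposition $T=\sum_{j=1}^rt_j'$, comparing ranks shows that the catalecticant of each $t_j'$ has its image in $N$. Hence $t_j'\in Y$, and uniqueness follows as in Theorem~\ref{thm:algorithm}. The dominant cost is the computation of $Y$, a linear system with $\cO(n^{2d})$ equations and unknowns.
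\end{proof}

\section{The flattening barrier for third order Chow decompositions}\label{sec:barrier}

In this section we prove Theorem~\ref{thm:barrier}. Let $M\colon S^3V\to\C^{N\times N'}$ be linear, with $\rk M(abc)\le\mu$ for all $a,b,c$. Products span $S^3V$, so we may assume $\mu>0$. Define the rank on cubes and the \emph{defect} by
\[
\rho(M)=\max_x\rk M(x^3),\qquad
\df(M)=2\rho(M)-\max_{x,y}\rk\big[\,M(x^3)\ \ M(x^2y)\,\big].
\]
Note that $\rho(M)\le\mu$. We first prove the theorem up to an error given by the defects of $M$ and of its transpose $M^\top$. Then we show that both defects can be made small.

\subsection{Flattenings with small defect}
Suppose that a polynomial matrix $F(u)$, $u\in V$, attains its maximal rank $\rho$ at $u=0$. Choose $\rho$ columns that are independent at $0$, and express all columns in terms of these. This gives $F(u)=P(u)Q(u)$, where $P$ has $\rho$ columns, $Q$ has $\rho$ rows, and both are power series of rank $\rho$ at $0$. We call this a \emph{local factorization}. We write $P_j(u^j)$ and $Q_j(u^j)$ for the parts of degree $j$, where $P_j$ and $Q_j$ are linear maps on $S^jV$.

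\begin{lemma}\label{lem:quadratic}
Let $L$ be a linear map from $S^2V$ to matrices, with $\rk L(yz)\le\gamma$ for all $y,z\in V$. Then for all $q_1,\dots,q_n\in S^2V$,
\[
h:=\rk\big[\,L(q_1)\ \cdots\ L(q_n)\,\big]\le\tfrac43(n+1)\gamma .
\]
\end{lemma}
\begin{proof}
Choose $y$ so that $\sigma=\rk L(y^2)$ is maximal. A local factorization of $L((y+u)^2)$ gives
\[
L(u^2)=P_0Q_2(u^2)+P_1(u)Q_1(u)+P_2(u^2)Q_0 .
\]
The space $\im P_0+\sum_u\im P_1(u)$ has dimension at most $(n+1)\sigma$. Modulo this space, each $L(q)$ equals $P_2(q)Q_0$, which has rank at most $\sigma$. Hence
\begin{equation}\label{eq:q1}
h\le2(n+1)\sigma .
\end{equation}

Now choose bases in which $L(y^2)=\big(\begin{smallmatrix}I_\sigma&0\\0&0\end{smallmatrix}\big)$. Let $L'$ be the lower right block of $L$, and choose $z$ so that $\sigma'=\rk L'(z^2)$ is maximal. Deleting $\sigma$ rows and $n\sigma$ columns, and applying \eqref{eq:q1} to $L'$, we get
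\begin{equation}\label{eq:q2}
h\le(n+1)\sigma+2(n+1)\sigma' .
\end{equation}
Averaging \eqref{eq:q1} and \eqref{eq:q2} with weights $\frac13$ and $\frac23$ gives $h\le\frac43(n+1)(\sigma+\sigma')$.

Finally, $L(y^2+sz^2)$ has a minor of size $\sigma+\sigma'$ whose coefficient of $s^{\sigma'}$ is nonzero. For every $s\in\C$, the quadric $y^2+sz^2$ is a product of two linear forms. So $\sigma+\sigma'\le\gamma$.
\end{proof}

\begin{prop}\label{prop:smalldefect}
For all $T\in S^3V$,
\[
\rk M(T)\le\tfrac47(n+1)\big(\mu+\df(M)+\df(M^\top)\big)+4\mu .
\]
\end{prop}
\begin{proof}
Let $\rho=\rho(M)$. Fix a generic $x$, and take a local factorization $M((x+u)^3)=P(u)Q(u)$. For generic $y_1,y_2,\dots\in V$, let $\alpha_j$ be the rank of $P_1(y_j)$ modulo $\im P_0+\sum_{l<j}\im P_1(y_l)$. Then $\rho\ge\alpha_1\ge\alpha_2\ge\cdots$, since omitting one of the earlier vectors cannot decrease this rank. We have $3M(x^2y)=P_1(y)Q_0+P_0Q_1(y)$, and $Q_0$ is surjective. It follows that $\alpha_1=\rho-\df(M)$.

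Put $\alpha=\alpha_2$ and $\Omega=\im P_0+\sum_{u\in V}\im P_1(u)$, so that
\[
\dim\Omega\le2\rho+n\alpha .
\]
Let $\gamma$ be the maximal rank of $P_2(yz)$ modulo $\Omega$, over all $y,z\in V$. Define $\alpha',\Omega',\gamma'$ in the same way from the row spaces of the $Q_j$.

Polarizing the part of degree two of the factorization gives
\[
6M(xyz)=\begin{bmatrix}P_0&P_1(y)&P_1(z)&2P_2(yz)\end{bmatrix}
\begin{bmatrix}2Q_2(yz)\\Q_1(z)\\Q_1(y)\\Q_0\end{bmatrix}.
\]
For generic $y,z$, the left factor has rank at least $\rho+\alpha_1+\alpha+\gamma=2\rho-\df(M)+\alpha+\gamma$. Likewise, the right factor has rank at least $2\rho-\df(M^\top)+\alpha'+\gamma'$. The inner dimension is $4\rho$, so Sylvester's rank inequality yields
\begin{equation}\label{eq:lower}
\alpha+\alpha'+\gamma+\gamma'\le\mu+\df(M)+\df(M^\top).
\end{equation}

Let $e_1,\dots,e_n$ be a basis of $V$, and put $T_l=\frac13\,\partial T/\partial e_l\in S^2V$. Then
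\[
M(T)=P_0Q_3(T)+\sum_{l=1}^nP_1(e_l)Q_2(T_l)+\sum_{l=1}^nP_2(T_l)Q_1(e_l)+P_3(T)Q_0 .
\]
Indeed, for $T=u^3$ this is the part of degree three of the factorization, and cubes span $S^3V$. The first two terms have their columns in $\Omega$, and the last two have their rows in $\Omega'$. Alternatively, we can bound the third term modulo $\Omega$ by Lemma~\ref{lem:quadratic} and the fourth term by $\rho$, or argue in the same way for the transpose. This gives three bounds:
\begin{align*}
\rk M(T)&\le n\alpha+n\alpha'+4\rho,\\
\rk M(T)&\le n\alpha+\tfrac43(n+1)\gamma+3\rho,\\
\rk M(T)&\le n\alpha'+\tfrac43(n+1)\gamma'+3\rho .
\end{align*}
Averaging them with weights $\frac17,\frac37,\frac37$, we obtain
\[
\rk M(T)\le\tfrac47(n+1)(\alpha+\alpha'+\gamma+\gamma')+4\rho .
\]
Now apply \eqref{eq:lower}.
\end{proof}

\subsection{Removing the defect}
We show that a large defect forces part of the column space of $M(x^3)$ to lie in a small space that does not depend on $x$. For a subspace $H\subseteq\C^N$, let $M/H$ be the flattening obtained by reducing all columns modulo $H$.

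\begin{prop}\label{prop:remove}
For every $\eta\in(0,1)$ there is a constant $C_\eta$, independent of $n$ and $M$, with the following property. If $\df(M)\ge\eta\mu$, then there is a subspace $H\subseteq\C^N$ with $\dim H\le C_\eta\mu$ and $\rho(M/H)\le\rho(M)-\eta\mu/2$.
\end{prop}

The proof needs some notation. Let $\F$ be the field of rational functions of $x\in V$, and let $D_y$ be the derivative in a constant direction $y\in V$. For an $\F$-subspace $E\subseteq\F^N$ and a subspace $U\subseteq V$, put
\[
E[U]=E+\sum_{y\in U}D_yE,\qquad E[y]=E[\langle y\rangle].
\]
By the Leibniz rule, $E[U]$ is the $\F$-subspace spanned by a basis of $E$ and its derivatives along a basis of $U$. Also, $E[U][U']=E[U'][U]$. Dimensions of subspaces of $\F^N$ are taken over $\F$. We write $E\subseteq_eE'$ if $\dim(E+E')/E'\le e$. Then
\begin{equation}\label{eq:error}
E\subseteq_eE'\quad\Longrightarrow\quad E[U]\subseteq_{(1+\dim U)e}E'[U].
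\end{equation}
Call $E$ \emph{$\tau$-tame} if $\dim E[V]\le\tau\mu$. The first claim is the classical maximal rank argument for spaces of matrices \cite{Flanders}.

\begin{claim}\label{claim:kernel}
Let $E\subseteq E'$, and suppose that $E[y]\subseteq_eE'$ for generic $y$. Then $E$ has a subspace $E_0$ of codimension at most $e$ with $\dim E_0[V]\le\dim E'+e$.
\end{claim}
\begin{proof}
The maps $\varphi_y\colon E\to\F^N/E'$, $v\mapsto D_yv$, are $\F$-linear, and they depend linearly on $y$. Choose $y_0$ so that $\varphi_{y_0}$ has maximal rank. This rank is at most $e$. Put $E_0=\ker\varphi_{y_0}$. For every $y$ we have $\varphi_y(E_0)\subseteq\im\varphi_{y_0}$, since otherwise $\varphi_{y_0}+s\varphi_y$ would have larger rank for generic $s\in\C$. Hence $E_0[V]\subseteq E'+E[y_0]$.
\end{proof}

\begin{claim}\label{claim:tame}
For all $\tau>0$ and $\theta\in(0,1)$ there is a $\tau'=\tau'(\tau,\theta)$ with the following property. For every $\tau$-tame $E$ there is a $\tau'$-tame $E'$ such that $E[y]\subseteq_{\theta\mu}E'$ for generic $y$.
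\end{claim}
\begin{proof}
Let $U_j$ be spanned by the first $j$ terms of a generic sequence in $V$, and put $e_j=\dim E[U_j]-\dim E[U_{j-1}]$. Then $\sum_je_j\le\tau\mu$. The harmonic series diverges, so there is a $j$, bounded in terms of $\tau$ and $\theta$ only, with $je_j\le\theta\mu/2$.

Put $U=U_{j-1}$ and $G=E[U]$. For generic $y$ we have $E[y]\subseteq_{e_j}G$. By \eqref{eq:error}, it follows that
\[
G[y]=E[y][U]\subseteq_{je_j}G[U].
\]
Moreover, $\dim G[U]\le j\tau\mu$. By Claim~\ref{claim:kernel}, $G$ has a $(j\tau+1)$-tame subspace $E'$ of codimension at most $je_j$. Then $E[y]\subseteq_{e_j+je_j}E'$, and $e_j+je_j\le\theta\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
Let $S\subseteq\F^N$ be the column space of $M(x^3)$. It has dimension $\rho=\rho(M)$. Since $D_yM(x^3)=3M(x^2y)$, we have $S[y]\subseteq_{\rho-\df(M)}S$. By Claim~\ref{claim:kernel}, $S$ has a $2$-tame subspace $E_0$ of dimension at least $\df(M)\ge\eta\mu$.

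Put $J=\lceil12/\eta\rceil$ and $\theta=2^{-J}\eta/4$. Applying Claim~\ref{claim:tame} $J$ times, we obtain spaces $E_1,\dots,E_J$ with $E_j[y]\subseteq_{\theta\mu}E_{j+1}$ for generic $y$. Moreover, $\dim E_J\le C_\eta\mu$, where $C_\eta$ depends only on $\eta$. By \eqref{eq:error} and induction, applying $[y]$ to $E_0$ a total of $j$ times gives a space that is contained in $E_j$ up to $(2^j-1)\theta\mu$ dimensions.

Let $\Phi$ and $\Psi$ be matrices whose columns are bases of $E_0$ and $E_J$. We have shown that, for generic $y$,
\begin{equation}\label{eq:jets}
\rk\big[\,\Psi\ \ \Phi\ \ D_y\Phi\ \cdots\ D_y^J\Phi\,\big]\le\rk\Psi+\eta\mu/4 .
\end{equation}
Complete $\Phi$ to a basis $[\,\Phi\ \ \Phi'\,]$ of $S$, and write $M(x^3)=\Phi Q+\Phi'Q'$ over $\F$. Choose a point $x_0\in V$ at which $\Phi,\Phi',\Psi,Q,Q'$ are regular and $\Psi$ has full column rank. Put $H=\im\Psi(x_0)$, so that $\dim H\le C_\eta\mu$.

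Take a generic $y$ and restrict to the line $x=x_0+sy$. Evaluating \eqref{eq:jets} at $x_0$ shows that, modulo $H$, the columns of the Taylor coefficients of $\Phi(x_0+sy)$ up to order $J$ span a space of dimension at most $\eta\mu/4$. The matrix $\Phi'$ has at most $\rho-\eta\mu$ columns. Hence, over $\C[[s]]$,
\[
(M/H)\big((x_0+sy)^3\big)=F_1(s)+s^{J+1}F_2(s),\qquad\rk F_1\le e:=\rho-\tfrac34\eta\mu .
\]

Let $\bar\rho=\rho(M/H)$. Since $y$ is generic, the left-hand side has a nonzero minor of size $\bar\rho$. This is a polynomial in $s$ of degree at most $3\bar\rho\le3\mu$. Expand it multilinearly in the columns. Every term with more than $e$ columns from $F_1$ is zero, so the minor vanishes at $s=0$ to order at least $(J+1)(\bar\rho-e)$. Therefore
\[
\bar\rho\le e+\frac{3\mu}{J+1}\le\rho-\frac{\eta\mu}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
We may assume $\eps<1$. Put $\eta=\eps/2$. As long as $M$ or $M^\top$ has defect at least $\eta\mu$, apply Proposition~\ref{prop:remove} to it and pass to the quotient. Each step preserves the bound $\mu$ on the ranks of products, and it lowers $\rk M(T)$ by at most $C_\eta\mu$. It also lowers $\rho(M)$ by at least $\eta\mu/2$, so the process stops after at most $2/\eta$ steps.

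Apply Proposition~\ref{prop:smalldefect} to the resulting flattening. For the original $M$, we obtain
\[
\rk M(T)\le\tfrac47(n+1)(1+2\eta)\mu+4\mu+\tfrac2\eta C_\eta\mu .
\]
Since $\frac47(1+2\eta)\le\frac47+\eps$, this proves the theorem.
\end{proof}

\end{document}
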